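\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\dm}{dom}
\DeclareMathOperator{\spc}{spec}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\acc}{acc}

\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bdry}{\mathsf{b}}
\newcommand{\csor}{{\widehat{\otimes}}}
\newcommand{\tensor}{\otimes}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\h}{\mathsf{H}}
\newcommand{\neu}{\mathsf{N}}
\newcommand{\har}{\mathsf{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Sobolev spectrum on product domains]{Sobolev spectrum of the complex Laplacian on product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the spectrum of the complex Laplacian $\Box$ in the Sobolev spaces of a product of
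hermitian manifolds. Below a critical exponent it is a union of Minkowski sums of spectra of the
factors, and above this exponent it is the whole plane. For factors with smooth nonempty boundary,
the critical exponent on $(p,q)$-forms is $5-\min(q,2)$. We deduce sharp Sobolev estimates for the
$\dbar$-Neumann operator and the canonical solution operator, including $L^r$ estimates
in every degree on the polydisc.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega=\Omega_1\times\dots\times\Omega_N$, $N\geq2$, be a product of hermitian manifolds, with
the product metric. Extending Fu's computation for the polydisc \cite{fu}, Chakrabarti \cite{ch}
showed that the spectrum of $\Box=\dbar\dbar^*+\dbar^*\dbar$ on $\Omega$ is the Minkowski sum of its
spectra on the factors. Berger \cite{be} found the corresponding formula for the essential
spectrum. Both are $L^2$ theorems. Questions of regularity concern Sobolev spaces, where $\Box$ is
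not selfadjoint, and it was observed in \cite{chsh} that separation of variables does not readily
answer them. Here we extend both formulas to Sobolev spaces, and for smooth factors we find the
exact range in which they hold.

By a {\em scale} over a separable Hilbert space $\h$ we mean a family $(W^s)_{s\geq0}$ of Hilbert spaces
with the following property: for each $K$ there is a selfadjoint operator $\Lambda\geq I$ on $\h$
such that $W^s=\dm(\Lambda^s)$, with equivalent norms, for $0\leq s\leq K$. Suppose that a scale is
given over each of the spaces $L^2_{p,q}(\Omega_j)$. The {\em product scale} on $\Omega$ is
\[ W^s_*(\Omega)=\bigcap_{j=1}^N L^2_*(\Omega_1)\csor\dots\csor W^s_*(\Omega_j)\csor\dots\csor L^2_*(\Omega_N),\]
where $\csor$ is the Hilbert tensor product and $*$ indicates forms of all degrees. In the main example
the $\Omega_j$ are relatively compact Lipschitz domains with their usual Sobolev spaces, and the
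product scale consists of the usual Sobolev spaces of $\Omega$. On an arbitrary hermitian manifold one may
take $\Lambda=(I+\nabla^*\nabla)^{1/2}$, with $\nabla$ the maximal realization of the Chern connection,
or let $\Lambda$ be multiplication by a weight.

Let $\sigma^s_{p,q}(\Omega)\subset\cx$ be the spectrum of $\Box$ as an operator on $W^s_{p,q}(\Omega)$, with domain
$\{u\in\dm(\Box)\cap W^s_{p,q}\mid \Box u\in W^s_{p,q}\}$. Thus $\sigma_{p,q}=\sigma^0_{p,q}$ is the
$L^2$ spectrum. The {\em essential spectrum} is obtained by removing the isolated points whose
Riesz projections have finite rank. Our first result makes no assumption on the factors:

\begin{thm}\label{thm-main} Let $\Omega_1,\dots,\Omega_N$ be hermitian manifolds with arbitrary scales,
and give $\Omega$ the product scale. For each bidegree $(p,q)$ there is an $s_*\in[0,\infty]$
such that $\sigma^s_{p,q}(\Omega)=\cx$ for $s>s_*$, while for $s=0$ and for $0<s<s_*$,
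\begin{equation}\label{eq-main}
\sigma^s_{p,q}(\Omega)=\bigcup_{\substack{\sum p_k=p\\ \sum q_k=q}}\ \bigcup_{j=1}^N
\Bigl(\sigma^s_{p_j,q_j}(\Omega_j)+\sum_{k\neq j}\sigma_{p_k,q_k}(\Omega_k)\Bigr).
\end{equation}
For these $s$, the formula remains true if each set with superscript $s$ is replaced by the corresponding
essential spectrum. The inclusion $\supset$ in \eqref{eq-main} holds for all $s\geq0$.
\end{thm}

At $s=0$ these are the formulas of \cite{ch} and \cite{be}. For $s>0$ only one summand at a time is a
Sobolev spectrum; the Minkowski sum of the Sobolev spectra can be strictly larger (see $\S$\ref{sec-worm}).

Call $\Omega_j$ {\em smoothly bounded} if it is a relatively compact domain with $\mathcal{C}^\infty$,
possibly empty, boundary in a hermitian manifold. Such a factor will always carry its usual Sobolev spaces.
The critical exponent then turns out to be independent of the metrics and of the Levi forms:

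\begin{thm}\label{thm-crit} Let the $\Omega_j$ be smoothly bounded. If at least two of them have nonempty
boundary, then
\[ s_*=5-\min(q,2),\]
and $\sigma^s_{p,q}(\Omega)=\cx$ also for $s=s_*$. Otherwise $s_*=\infty$.
\end{thm}

We apply this to the $\dbar$-Neumann problem. If $\dbar$ has closed range in $L^2$ on each factor, it has closed range on
$\Omega$ by \cite[Theorem~1.2]{ch}. The $\dbar$-Neumann operator $\neu$, which inverts $\Box$ on
$\ker(\Box)^\perp$ and vanishes on $\ker(\Box)$, is then bounded on $L^2_*(\Omega)$, and $\dbar^*\neu$ is the
canonical solution operator. Let $W^{s,r}$ be the $L^r$-Sobolev (Bessel potential) space of order $s\geq0$. We say that
$r$ is {\em admissible} if $r=2$, or if $1<r<\infty$ and all the $\Omega_j$ are domains in the Euclidean plane $\cx$. Put
\[ s_q(r)=4-\min(q,2)+\frac2r.\]

\begin{thm}\label{thm-neu} Let the $\Omega_j$ be smoothly bounded, at least two of them with nonempty boundary.
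Suppose that on each $\Omega_j$ the operator $\dbar$ has closed range and $\Box$ has countable spectrum in $L^2$.
Let $r$ be admissible and $s\geq0$.

(a) The operator $\neu$ is bounded on $W^{s,r}_{p,q}(\Omega)$ if and only if $s<s_q(r)$. The same is true of
$(\Box-z)^{-1}$ for each $z\notin\sigma_{p,q}(\Omega)$.

(b) The operators $\dbar^*\neu$ and $\dbar\neu$ are bounded on $W^{s,r}_*(\Omega)$ if $s<1+2/r$. For each $(p,q)$ with
$2\leq q\leq\dim\Omega$, there is a $\dbar$-exact $(p,q)$-form, smooth on $\overline{\Omega}$, whose canonical solution is not in
$W^{1+2/r,r}$.
\end{thm}

The hypotheses on the factors hold for smoothly bounded planar domains and, more generally, for smoothly bounded pseudoconvex domains of finite
type in $\cx^{n_j}$. Indeed, $\Box_{p,q}$ then has a compact inverse for $q\geq1$ (see \cite{ca}), and
$\sigma_{p,0}\subset\{0\}\cup\sigma_{p,1}$. On a product of balls, for instance, $\neu$ is bounded on $W^s_{0,1}$ exactly for
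$s<4$, and on $W^s_{0,2}$ exactly for $s<3$.

Earlier work on these operators is as follows. Michel and Shaw \cite{ms} proved $W^{1/2}$ estimates for $\neu$ on Lipschitz domains with a
plurisubharmonic defining function. Ehsani \cite{eh2,eh3} described the singularities of $\neu f$ for smooth $f$ on products
of planar domains, so that $\neu$ was known to be unbounded there for large $s$. In top degree in $\cx^n$ one has the Dirichlet problem, whose behavior
at corners is classical \cite{gr}. For $\dbar$-closed forms with $q=1$ the canonical solution satisfies Sobolev estimates of
every order: see Chakrabarti and Shaw \cite{chsh} and, for planar factors and $1<r<\infty$, Zhang \cite{zh}.
Part (b) shows that this stops at $q=2$. For $q\geq2$, Yao and Zhang \cite{yz} constructed other solution operators with estimates in all $W^{k,r}$,
and recorded that the $L^r$-boundedness of the canonical solution, $r\neq2$, was open even on the polydisc. Part (b) settles
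this for $1<r<\infty$. On a polydisc with $q\geq2$, the canonical solution operator is bounded on $L^r$ and on $W^{1,r}$ for all such $r$, and on
$W^{2,r}$ precisely when $r<2$.

For nonsmooth factors we do not determine the value of $s_*$, or the spectrum at $s=s_*$. Nor do we treat $r=1,\infty$, or
$r\neq2$ with factors of higher dimension.

\section{Some results on scales of Hilbert spaces}
\subsection{Spectra in a scale}
Let $(W^s)$ be a scale over $\h$, let $A\geq0$ be selfadjoint on $\h$, and write $R(z)=(A-z)^{-1}$ for $z\notin\spc(A)$. The
restriction of $A$ to $\{u\in\dm(A)\cap W^s\mid Au\in W^s\}$ is a closed operator on $W^s$, not necessarily densely defined. We denote its spectrum by
$\spc_s(A)$ and its essential spectrum by $\ess_s(A)$. As for any closed operator, $\spc_s(A)$ is closed and the resolvent is
holomorphic on its complement. We write $\acc(E)$ for the set of accumulation points of $E\subset\cx$.

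\begin{lem}\label{lem-spec}
(a) $z\notin\spc_s(A)$ if and only if $z\notin\spc(A)$ and $R(z)$ is bounded on $W^s$.

(b) The isolated points of $\spc_s(A)$ lie in $\spc(A)$, and
\[\ess_s(A)=\ess_0(A)\cup\acc(\spc_s(A)).\]
\end{lem}
\begin{proof}
In (a) the only point to check is that a real $z\notin\spc_s(A)$ is not in $\spc(A)$. We use an argument of Lax \cite{lax}.
The inverse $S$ of $A-z$ on $W^s$ is symmetric for the inner product of $\h$. If $f\in W^s$ and $\norm{f}=1$, repeated use of the
Cauchy-Schwarz inequality gives
\[ \norm{Sf}^{2^n}\leq\|S^{2^n}f\|\leq C\norm{S}_{W^s\to W^s}^{2^n}\norm{f}_{W^s}.\]
So $S$ is bounded in the norm of $\h$. Since $A$ is closed and $W^s$ is dense, the selfadjoint operator $A-z$ is onto $\h$, and hence invertible.

For (b), let $z$ be isolated in $\spc_s(A)$, and take a small circle around it. If $z\notin\spc(A)$, Cauchy's formula on this circle shows that
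$R(z)$ is bounded on $W^s$, contradicting (a). Integration over the same circle shows that the Riesz projection on $W^s$ is the restriction of
the orthogonal projection onto $\ker(A-z)$. By density, one has finite rank if and only if the other does.
\end{proof}

\subsection{The operator $A_1+\dots+A_N$}\label{sec-sum}
For $j=1,\dots,N$, let $A_j\geq0$ be selfadjoint on $\h_j$, with resolvent $R_j$, and let $(W^s_j)$ be a scale over $\h_j$. Fix operators
$\Lambda_j$ generating these scales up to an index larger than all those under discussion. An operator on $\h_j$ also acts on the $j$-th factor of
$\h=\h_1\csor\dots\csor\h_N$, and we use the same letter for it. The product scale $(W^s)$ is generated by $\Lambda=\max_j\Lambda_j$.
For $M\geq1$ we will need the bounded truncations $\Lambda_{j,M}=\min(\Lambda_j,M)$ and $\Lambda_{(M)}=\min(\Lambda,M)$, which satisfy
\begin{equation}\label{eq-trunc}
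\|\Lambda_{j,M}^sF\|\leq\|\Lambda_{(M)}^sF\|\leq\sum_k\|\Lambda_{k,M}^sF\|.
\end{equation}

Let $A$ and $A_j'$ be the selfadjoint operators $\sum_kA_k$ and $\sum_{k\neq j}A_k$. Then
\begin{equation}\label{eq-known}
\spc(A)=\sum_k\spc(A_k),\qquad \ess_0(A)=\bigcup_j\bigl(\ess_0(A_j)+\spc(A'_j)\bigr).
\end{equation}
For the first formula see \cite[$\S$2.4 and Lemma~3.2]{ch}. The second follows by induction from \cite[Theorem~1.1]{be}, applied in degree zero to the
two-term complexes with differentials $A_k^{1/2}$.

If $A_j'$ is represented as multiplication by a function $a$ on $L^2(X)$, then $\h=L^2(X;\h_j)$, and for $z\notin\spc(A)$,
\begin{equation}\label{eq-fibre}
(R(z)F)(x)=R_j(z-a(x))F(x).
\end{equation}

\begin{prop}\label{prop-lower} For all $s\geq0$ and all $j$, we have $\spc_s(A_j)+\spc(A'_j)\subset\spc_s(A)$.
\end{prop}
\begin{proof}
Let $\mu\in\spc(A'_j)$ and suppose that $z=w+\mu\notin\spc_s(A)$. We show that $w\notin\spc_s(A_j)$. Choose $\epsilon>0$ so that the disc
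$\abs{z'-z}\leq2\epsilon$ misses $\spc_s(A)$. By \eqref{eq-known}, $R_j$ is holomorphic on $\abs{w'-w}<2\epsilon$.
By density there is a $g\in\bigotimes_{k\neq j}W^s_k$ whose spectral measure $\nu$ for $A'_j$ gives positive mass to $[\mu-\epsilon,\mu+\epsilon]$.
For $f\in W^s_j$ and $\abs{z'-z}\leq2\epsilon$, formula \eqref{eq-fibre} gives
\[ \int\|\Lambda_{j,M}^sR_j(z'-t)f\|^2\,d\nu(t)=\|\Lambda_{j,M}^sR(z')(f\tensor g)\|^2\leq C\norm{f}_{W^s_j}^2,\]
with $C$ independent of $f$, $z'$ and $M$. Integrate in $z'$ with respect to area. When $\abs{t-\mu}\leq\epsilon$, the points $z'-t$ cover the disc
$\abs{w'-w}<\epsilon$. Hence the integral of $\|\Lambda_{j,M}^sR_j(w')f\|^2$ over this disc is at most $C'\norm{f}^2_{W^s_j}$.
The integrand is subharmonic, so it obeys a similar bound at $w'=w$. Letting $M\to\infty$, we see that $R_j(w)$ is bounded on $W^s_j$.
\end{proof}

For the reverse inclusion we must control \eqref{eq-fibre} where $a$ is large. One point of the resolvent set, at a higher level of the scale, is enough for this.

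\begin{prop}\label{prop-upper} Let $0\leq s<t$, and suppose that $\spc_t(A)\neq\cx$. For each bounded set $Z\subset\cx$ there is an $L$ such that
\begin{equation}\label{eq-upper}
Z\cap\spc_s(A)\subset\bigcup_j\Bigl(\spc_s(A_j)+\bigl(\spc(A_j')\cap[0,L]\bigr)\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Fix $z_0\notin\spc_t(A)$. Split $F\in\h$ as $F'+F''$, where $F'=\mathbf{1}_{[1,M]}(\Lambda)F$. Then
\[ \|\Lambda_{(M)}^tR(z_0)F\|\leq\|\Lambda^tR(z_0)F'\|+M^t\norm{R(z_0)F''}\leq C\|\Lambda_{(M)}^tF\|,\]
with $C$ independent of $M$. Let $L>2\abs{z_0}+\sup_Z\abs{z}$, and let $\Pi_j=\mathbf{1}_{(L,\infty)}(A'_j)$. This projection commutes with $A$ and with
$\Lambda_j$, and $A\geq L$ on its range. Using \eqref{eq-trunc}, we get
\[ \norm{\Pi_jR(z_0)}\leq 2/L,\qquad \|\Lambda_{j,M}^t\Pi_jR(z_0)\Lambda_{(M)}^{-t}\|\leq C.\]
The three lines theorem now gives
\begin{equation}\label{eq-small}
\|\Lambda_{j,M}^s\Pi_jR(z_0)\Lambda_{(M)}^{-s}\|\leq\eta_L:=C^{s/t}(2/L)^{1-s/t}.
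\end{equation}
Fix $L$ so large that $N\eta_L\abs{z-z_0}\leq\frac12$ for all $z\in Z$.

Let $z\in Z$ lie outside the right side of \eqref{eq-upper}. Since $\abs{z}\leq L$ and the $A_k$ are nonnegative, \eqref{eq-known} and Lemma~\ref{lem-spec}(a) show that
$z\notin\spc(A)$. For $F\in W^s$ let $u=R(z)F$. The compact set $z-(\spc(A'_j)\cap[0,L])$ misses $\spc_s(A_j)$, so by \eqref{eq-fibre},
\[ \|\Lambda_j^s(I-\Pi_j)u\|\leq C_z\|\Lambda_j^sF\|.\]
On the other hand $u=R(z_0)(F+(z-z_0)u)$, so by \eqref{eq-small},
\[ \|\Lambda_{j,M}^s\Pi_ju\|\leq\eta_L\norm{\Lambda^sF}+\frac1{2N}\|\Lambda_{(M)}^su\|.\]
Sum over $j$ and use \eqref{eq-trunc}. The finite quantity $\frac12\|\Lambda_{(M)}^su\|$ can be absorbed on the left, leaving
$\|\Lambda_{(M)}^su\|\leq C'_z\norm{\Lambda^sF}$ for all $M$. Thus $z\notin\spc_s(A)$.
\end{proof}

\section{The Complex Laplacian}
\subsection{Proof of main theorem}
We take $\dbar$ with its maximal $L^2$ domain, and $\dbar^*$ is its Hilbert space adjoint. Let $\Box^j$ be the complex Laplacian of $\Omega_j$.
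We use the following facts from \cite[$\S$3]{ch}. The space $L^2_{p,q}(\Omega)$ is the orthogonal sum of the {\em blocks}
\[ L^2_{p_1,q_1}(\Omega_1)\csor\dots\csor L^2_{p_N,q_N}(\Omega_N),\qquad \textstyle\sum p_k=p,\quad\sum q_k=q.\]
Each block reduces $\Box$, which acts on it as the operator $A$ of $\S$\ref{sec-sum} with $A_j=\Box^j_{p_j,q_j}$. Further, let $D=\dbar+\dbar^*$,
and let $D_j$ be the same operator on $\Omega_j$. Then $D=\sum_j\pm D_j$ on $\bigotimes_j\dm(\Box^j_{p_j,q_j})$, with signs depending only on the block.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $s_*=\sup\{t\geq0\mid\sigma^t_{p,q}(\Omega)\neq\cx\}$. The spectrum and the essential spectrum on $W^s_{p,q}(\Omega)$ are the unions of those
on the finitely many blocks. So Proposition~\ref{prop-lower} gives the inclusion $\supset$ for all $s$, and \eqref{eq-known} covers $s=0$.
If $s<s_*$, there is a $t>s$ with $\spc_t(A)\neq\cx$ on every block, and Proposition~\ref{prop-upper} completes the proof of \eqref{eq-main}.

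It remains to show, on each block and for $s<s_*$, that
\[\ess_s(A)=\bigcup_j\bigl(\ess_s(A_j)+\spc(A'_j)\bigr).\]
The inclusion $\supset$ follows from Lemma~\ref{lem-spec}(b), \eqref{eq-known} and Proposition~\ref{prop-lower}. The right side contains $\ess_0(A)$, so we
need only show that it contains each limit $z$ of distinct points $z_\nu\in\spc_s(A)$. By Proposition~\ref{prop-upper}, along a subsequence and for a fixed $j$
we have $z_\nu=w_\nu+\mu_\nu$, where $\mu_\nu\to\mu$ in $\spc(A'_j)$ and $w_\nu\to w$ in $\spc_s(A_j)$. If $w\in\acc(\spc_s(A_j))$ we are done. If not,
then $w_\nu=w\in\spc(A_j)$ for large $\nu$. Hence $z_\nu\in\spc(A)$, and $z\in\ess_0(A)$.
\end{proof}

\subsection{Sobolev spaces}
From now on the factors are smoothly bounded, $r$ is admissible, and $\norm{\cdot}_s$ is the norm of $W^{s,r}$. The letter $Y$ stands for a smoothly bounded
manifold, which is a planar domain if $r\neq2$. We fix a defining function $\rho$ of $Y$ with $|\dbar\rho|=1$ on $\bdry Y$, and put
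\[ \norm{f}_{s,h}=\norm{f}_s+h^{-s}\norm{f}_0,\qquad 0<h\leq1.\]
For a form $F$ on $\Omega$, let $[F]_{s,j}$ be its norm in $L^r\bigl(\prod_{k\neq j}\Omega_k;W^{s,r}(\Omega_j)\bigr)$. Constants implied by $\lesssim$ do not depend on
the forms, or on the parameters $h,\zeta,\delta,t$ below. We use four standard facts.
\begin{enumerate}
\item[(S1)] On $Y$ and on $\Omega$, the spaces $W^{s,r}$ interpolate in $(s,1/r)$ by the complex method. On $Y$, the norms $\norm{\cdot}_{s,h}$ interpolate in $s$
uniformly in $h$, and $h^{a-s}\norm{f}_a\lesssim\norm{f}_{s,h}$ for $0\leq a\leq s$.
\item[(S2)] There are smoothing operators $J_h$ on $Y$, preserving bidegree, such that $\norm{f-J_hf}_0\lesssim h^\theta\norm{f}_\theta$ and
$\norm{J_hf}_b\lesssim h^{\theta-b}\norm{f}_\theta$ for $0\leq\theta\leq b$.
\item[(S3)] (Hardy's inequality) $\norm{f}_{L^r(\{\abs{\rho}<h\})}\lesssim h^\theta\norm{f}_\theta$ for $0\leq\theta<1/r$.
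\item[(S4)] $\norm{F}_s$ is comparable to $\sum_j[F]_{s,j}$. If $k\neq j$ and $S:W^{b,r}(\Omega_k)\to L^r(\Omega_k)$ is bounded, then
$[SF]_{a,j}\lesssim\norm{S}\norm{F}_{a+b}$. When $b=0$, also $[SF]_{a,j}\lesssim\norm{S}[F]_{a,j}$.
\end{enumerate}
Extension operators and partitions of unity on the factors reduce these to Euclidean statements, for which see \cite{st,tr}. There the uniformity in (S1) comes from
dilation, and $J_h$ is a smooth cutoff to frequencies $\lesssim1/h$. Fact (S4) follows from Fubini's theorem and the Marcinkiewicz multiplier theorem. Its first assertion
is also the tool used in \cite{yz}.

All our operators are first defined on $L^2$. By density, it suffices to prove estimates for forms smooth up to the boundary, and on $\Omega$ for
finite sums of tensor products of such forms.

\subsection{The resolvent on a smoothly bounded manifold}
Let $\iota$ be the pointwise adjoint of $\dbar\rho\wedge\cdot$. By Green's formula, a form $u\in\dm(\dbar^*)\cap W^{1,r}$ satisfies $\iota u=0$ on $\bdry Y$.
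The space $\mathcal{D}$ of forms smooth on $\overline{Y}$ which satisfy this condition is dense in $\dm(D)$ in the graph norm. This is H\"ormander's density lemma
(see \cite[Lemma~4.3.2]{cs}), whose proof is local and needs no pseudoconvexity. For $\abs{\arg\zeta}\leq3\pi/4$, $\zeta\neq0$, set
\[ U_\zeta=\zeta(\Box+\zeta)^{-1},\qquad h=\abs{\zeta}^{-1/2}.\]

\begin{prop}\label{prop-res} For each $s\geq0$ there is a $\lambda_s\geq1$ such that, if $\abs{\arg\zeta}\leq3\pi/4$ and $\abs{\zeta}\geq\lambda_s$, then on $Y$
\[ \norm{U_\zeta f}_{a,h}+h\norm{DU_\zeta f}_{a,h}\lesssim\norm{f}_{a,h},\qquad 0\leq a\leq s.\]
\end{prop}
For $r=2$ we use the elliptic regularization of Kohn and Nirenberg \cite{kn}. The absorption of commutators by a large parameter is familiar from
Kohn's weighted estimates \cite{ko} and from the theory of first order systems \cite{ta}. What we need is the precise dependence on $\zeta$.

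\begin{proof}[Proof for $r=2$]
By (S1) it suffices to treat integers $a=k$. Choose finitely many real vector fields $X_i$ on $\overline{Y}$, tangent to $\bdry Y$, which span the tangent space of $Y$ at interior
points and that of $\bdry Y$ at boundary points. Choose a unitary connection $\nabla$ on the bundle of forms which preserves the subbundle $\ker\iota$ near $\bdry Y$.
Then $T_i=\nabla_{X_i}$ and its formal adjoint $-T_i-\operatorname{div}X_i$ preserve $\mathcal{D}$, and integration by parts with $T_i$ produces no boundary term.
Write $T^I$ for a product of $\abs{I}$ of the $T_i$, and $\abs{v}_k=\sum_{\abs{I}\leq k}\|T^Iv\|_0$. Since $T_i$ has scalar symbol, its commutator with a first order operator is again
of first order.

The differential operator $D$ is elliptic. So each first derivative of $v$ is a combination of $Dv$, the $T_iv$ and $v$, with smooth coefficients. By induction,
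\begin{equation}\label{eq-normal}
\norm{v}_k\lesssim\norm{Dv}_{k-1}+\abs{v}_k,\qquad k\geq1,
\end{equation}
for every $v\in L^2$ for which the right side, taken in the sense of distributions, is finite.

For $0<\delta\leq1$ let $Q_\delta(u,v)=(Du,Dv)+\delta(\nabla u,\nabla v)$. For smooth $f$, the coercive problem
\begin{equation}\label{eq-reg}
Q_\delta(u,v)+\zeta(u,v)=(f,v)\quad\text{for all }v\in\mathcal{D}
\end{equation}
has a solution $u=u_\delta\in\mathcal{D}$, by the Lax-Milgram lemma and elliptic regularity (cf.\ \cite{kn}, \cite[Chapter~II]{fk}). Put
\[ e_k^2=\sum_{\abs{I}\leq k}\bigl(Q_\delta(T^Iu,T^Iu)+h^{-2}\|T^Iu\|_0^2\bigr),\qquad n_k=\sum_{\abs{I}\leq k-1}\|T^Iu\|_1,\]
so that $n_0=0$. Let $P$ be $D$ or $\sqrt{\delta}\,\nabla$, and let $T=T^I$ with $\abs{I}\leq k$. (On $\nabla u$, the $T_i$ act through a unitary tensor product connection.)
The commutator $[P,T]$ is a sum of terms $P'T^K$, with $P'$ of first order and $\abs{K}\leq k-1$. Hence $\norm{[P,T]u}_0\lesssim n_k$ and $\abs{Pu}_k\lesssim e_k+n_k$.
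Likewise $[P,T^*]T$ is a sum of terms $T^JP'T^K$ with $\abs{J}\leq k$ and $\abs{K}\leq k-1$. Integrating $T^J$ by parts, we find that
\[ (Pu,PT^*Tu)-\norm{PTu}_0^2=(Pu,[P,T^*]Tu)-([P,T]u,PTu)\]
is $O((e_k+n_k)n_k)$. Now take $v=T^*Tu$ in \eqref{eq-reg}, use the inequality $x+\abs{\zeta}y\lesssim\abs{x+\zeta y}$ for $x,y\geq0$, and sum over $I$. The result is
\[ e_k^2\lesssim h\abs{f}_ke_k+(e_k+n_k)n_k,\]
and so $e_k\lesssim h\abs{f}_k+n_k$. For $k\geq1$, the first case of \eqref{eq-normal} gives $n_k\lesssim e_{k-1}+he_k$. If $h$ is small in terms of $k$, induction yields
$e_k+n_k\lesssim h\abs{f}_k$. Therefore
\begin{equation}\label{eq-tang}
h^{-2}\abs{u}_k+h^{-1}\abs{Du}_k\lesssim\norm{f}_k.
\end{equation}

Let $\delta\to0$. The bound on $e_0$ shows that $\delta\nabla u_\delta\to0$ in $L^2$, and that a subsequence of $u_\delta$ converges weakly in $\dm(D)$.
By the density of $\mathcal{D}$, the limit is $u=(\Box+\zeta)^{-1}f$, and it also satisfies \eqref{eq-tang}. Let $c_k=h^{-2}\norm{u}_k+h^{-1}\norm{Du}_k$, so that $c_0\lesssim\norm{f}_0$.
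Apply \eqref{eq-normal} to $u$ and to $Du$. Since $D(Du)=f-\zeta u$, we get
\[ c_k\lesssim h^{-1}c_{k-1}+h^{-1}\norm{f}_{k-1}+\norm{f}_k.\]
Thus $c_k+h^{-k}c_0\lesssim\sum_{l\leq k}h^{l-k}\norm{f}_l\lesssim\norm{f}_{k,h}$, as required.
\end{proof}

\begin{proof}[Proof for planar $Y$ and $1<r<\infty$]
Again let $a=k$ be an integer. We may assume $p=0$. On $(0,1)$-forms $\Box$ is a multiple of the Dirichlet Laplacian. For large $\abs{\zeta}$, its resolvent $G_\zeta=(\Box_{0,1}+\zeta)^{-1}$ satisfies
\begin{equation}\label{eq-agmon}
\norm{G_\zeta g}_{k+2,h}\lesssim\norm{g}_{k,h},\qquad k\geq0.
\end{equation}
For $k=0$ this is Agmon's estimate \cite{ag}. For $k\geq1$ it follows by induction from the estimate $\norm{v}_{k+2}\lesssim\norm{\Delta v}_k$ for the Dirichlet problem, together with (S1).
This proves the proposition on $(0,1)$-forms.

If $f$ is a smooth function and $u=(\Box+\zeta)^{-1}f$, then $\dbar u=G_\zeta\dbar f$ and $\zeta u=f-\dbar^*\dbar u$. By (S1), it is therefore enough to show that
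\[ \|G_\zeta\dbar f\|_{k+1,h}\lesssim\norm{f}_{k,h}.\]
For $k\geq1$ this follows from \eqref{eq-agmon}. For $k=0$, write $W_h^{s,r}$ for $W^{s,r}$ with the norm $\norm{\cdot}_{s,h}$, and let $r'$ be the conjugate exponent.
By \eqref{eq-agmon}, $G_\zeta=(G_{\overline{\zeta}})^*$ is uniformly bounded from $L^r$ to $W_h^{2,r}$ and from $(W_h^{2,r'})^*$ to $L^r$. By interpolation it is uniformly bounded from
$(W_h^{1,r'})^*$ to $W_h^{1,r}$. Let $\vartheta$ be the formal adjoint of $\dbar$. The functional $\phi\mapsto(f,\vartheta\phi)$ has norm $\lesssim\norm{f}_0$ in $(W_h^{1,r'})^*$, and its image is $G_\zeta\dbar f$,
because forms in the range of $G_{\overline{\zeta}}$ vanish on $\bdry Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm-crit}}
We work with all admissible $r$, since this will be needed in $\S$\ref{sec-countable}. Set $m(0)=1$ and $m(q)=0$ for $q\geq1$. On $(p,q)$-forms on $Y$ define
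\[ B=\iota\quad\text{if }q\geq1,\qquad B=\iota\dbar\quad\text{if }q=0.\]
Then $B$ has order $m(q)$, and $Bu=0$ on $\bdry Y$ for every $u\in\dm(\Box)\cap W^{2,r}$. Note that $B(\rho w)=w$ on $\bdry Y$ for each smooth $(p,0)$-form $w$.

\subsection{Below the critical exponent}
The term $h^{-s}\norm{f}_0$ in Proposition~\ref{prop-res} can be improved by using derivatives of $f$ of order less than $m(q)+1/r$, where the boundary condition is not yet felt.
For elliptic boundary problems, resolvent growth of this kind was studied in \cite{dd}.

\begin{lem}\label{lem-heat} Let $s\geq0$, let $E=e^{-t\Box}$ on $Y$, and put $\tau=\sqrt t$. There is an $\omega$ such that for $0\leq\theta<m(q)+1/r$ with $\theta\leq s$,
for all $t>0$ and all $(p,q)$-forms $f$,
\begin{align}
\norm{Ef}_s+\tau\norm{DEf}_s&\lesssim e^{\omega t}\bigl(\norm{f}_s+\tau^{\theta-s}\norm{f}_\theta\bigr),\label{eq-h1}\\
\norm{Ef-f}_0&\lesssim e^{\omega t}\tau^\theta\norm{f}_\theta,\label{eq-h2}\\
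\tau\norm{DEf}_0&\lesssim e^{\omega t}\tau^\theta\norm{f}_\theta\qquad\text{if }\theta\leq1.\label{eq-h3}
\end{align}
\end{lem}
\begin{proof}
Write $m=m(q)$. For $0<h\leq1$ we first construct a smooth $g\in\dm(\Box)$ with
\begin{equation}\label{eq-approx}
\norm{f-g}_0\lesssim h^\theta\norm{f}_\theta,\qquad\norm{g}_b\lesssim h^{\theta-b}\norm{f}_\theta\quad(b\geq\theta).
\end{equation}
If $\bdry Y$ is empty, take $g=J_hf$. Otherwise let $\chi\in\mathcal{C}_0^\infty(-1,1)$ equal $1$ near $0$, and take
\[ g=J_hf-\rho^m\chi(\rho/h)\,w,\qquad w=\begin{cases}J_hf&\text{if }m=0,\\ BJ_hf&\text{if }m=1.\end{cases}\]
If $m=0$, then $g$ has compact support. If $m=1$, then $g$ is a $(p,0)$-form with $Bg=0$ on $\bdry Y$. In both cases $g\in\dm(\Box)$.
On $\{\abs{\rho}<h\}$, the derivatives of $w$ of order $l$ have $L^r$ norm $\lesssim h^{\theta-m-l}\norm{f}_\theta$. This follows from (S2) when $l+m\geq\theta$. In the remaining case
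$l=0$, $\theta>m$, it follows from (S3) with exponent $\theta-m$ and (S2). The derivatives of $\rho^m\chi(\rho/h)$ of order $i$ are $O(h^{m-i})$. So
$\norm{g-J_hf}_b\lesssim h^{\theta-b}\norm{f}_\theta$ for integers $b\geq0$, and by (S1) for all $b\geq0$. With (S2) this proves \eqref{eq-approx}.

Now let $\zeta$ and $h$ be as in Proposition~\ref{prop-res}. Then
\[ U_\zeta f=g+U_\zeta f',\qquad f'=f-g-\zeta^{-1}\Box g.\]
Since $\theta<2$, it follows from \eqref{eq-approx} that $\norm{f'}_0\lesssim h^\theta\norm{f}_\theta$ and $\norm{f'}_{s,h}\lesssim\norm{f}_s+h^{\theta-s}\norm{f}_\theta$.
Apply Proposition~\ref{prop-res} to $f'$, and \eqref{eq-approx} to $g$. We obtain \eqref{eq-h1}--\eqref{eq-h3} with $U_\zeta$, $h$ and $1$ in place of $E$, $\tau$ and $e^{\omega t}$.

Finally, let $\Gamma$ be the boundary of $\{\abs{\arg\zeta}\leq3\pi/4,\ \abs{\zeta}\geq\lambda_s+1/t\}$, oriented upwards. Then
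\[ E=\frac1{2\pi i}\int_\Gamma e^{t\zeta}\,U_\zeta\,\frac{d\zeta}{\zeta},\qquad 1=\frac1{2\pi i}\int_\Gamma e^{t\zeta}\,\frac{d\zeta}\zeta.\]
With $\omega=\lambda_s+1$, we have $\int_\Gamma|e^{t\zeta}|\,h^{\gamma}\abs{d\zeta/\zeta}\lesssim e^{\omega t}\tau^\gamma$ for each real $\gamma$. Integration over $\Gamma$ completes the proof.
\end{proof}

\begin{prop}\label{prop-below} If $0\leq s<s_q(r)$, then $(\Box+\lambda)^{-1}$ is bounded on $W^{s,r}_{p,q}(\Omega)$ for all large $\lambda>0$.
If $0\leq s<1+2/r$, then $D(\Box+\lambda)^{-1}$ is bounded on $W^{s,r}_*(\Omega)$ for all large $\lambda>0$.
\end{prop}
\begin{proof}
By (S4) we may work on one block and estimate one norm $[\,\cdot\,]_{s,j}$. Let $E_k=e^{-t\Box^k}$. Choose an $\omega$ which serves in Lemma~\ref{lem-heat} for all the factors, and let
$\lambda>N\omega$. Since $e^{-t\Box}=\prod_kE_k$,
\begin{equation}\label{eq-laplace}
(\Box+\lambda)^{-1}=(\Box^j+\lambda)^{-1}+\sum_{k\neq j}\int_0^\infty e^{-\lambda t}\Bigl(\prod_{l<k,\ l\neq j}E_l\Bigr)E_j(E_k-I)\,dt.
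\end{equation}
The first term is bounded for $[\,\cdot\,]_{s,j}$ by Proposition~\ref{prop-res}. Each $E_l$ with $l\neq j$ has norm $\lesssim e^{\omega t}$ for $[\,\cdot\,]_{s,j}$, by \eqref{eq-h2} with $\theta=0$ and (S4).

Fix $k\neq j$. Since $m(q_j)+m(q_k)\geq2-\min(q,2)$ and $s<s_q(r)$, we can choose $0\leq\theta<m(q_j)+1/r$ and $0\leq\theta'<m(q_k)+1/r$ so that
\[ \gamma:=\theta+\theta'-s\in(-2,0].\]
Use \eqref{eq-h1} on $\Omega_j$, and then \eqref{eq-h2} on $\Omega_k$ together with (S4):
\begin{align}
[E_j(E_k-I)F]_{s,j}&+\tau[D_jE_j(E_k-I)F]_{s,j}\notag\\
&\lesssim e^{\omega t}\bigl([(E_k-I)F]_{s,j}+\tau^{\theta-s}[(E_k-I)F]_{\theta,j}\bigr)\notag\\
&\lesssim e^{2\omega t}(1+\tau^\gamma)\norm{F}_s.\label{eq-pair}
\end{align}
As $\tau^\gamma=t^{\gamma/2}$ is integrable at $0$, the first assertion follows.

If $s<1+2/r$, we can instead choose $\theta,\theta'\in[0,1/r)$ with $\gamma\in(-1,0]$. Then $\tau^{-1}(1+\tau^\gamma)$ is integrable in $t$ at $0$. So
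$D_j(\Box+\lambda)^{-1}$ is estimated by \eqref{eq-laplace}, \eqref{eq-pair} and Proposition~\ref{prop-res}. For $k\neq j$, we use \eqref{eq-h3} in place of \eqref{eq-h2} to get
\[ \tau[E_jD_kE_kF]_{s,j}\lesssim e^{2\omega t}(1+\tau^\gamma)\norm{F}_s.\]
This estimates $D_k(\Box+\lambda)^{-1}=\int_0^\infty e^{-\lambda t}D_k\prod_lE_l\,dt$. Since $D=\sum\pm D_k$, the proof is complete.
\end{proof}

\subsection{At the critical exponent}\label{sec-corner}
In this subsection $\Omega_1$ and $\Omega_2$ have nonempty boundary, with defining functions $\rho_1,\rho_2$. Consider the faces
\[ \Phi_1=\bdry\Omega_1\times\Omega_2\times\dots\times\Omega_N,\qquad\Phi_2=\Omega_1\times\bdry\Omega_2\times\dots\times\Omega_N,\]
and fix a corner point $c\in\bdry\Omega_1\times\bdry\Omega_2\times\Omega_3\times\dots\times\Omega_N$. Forms in $W^{2/r,r}$ have traces on both faces.
A differential operator of order $d$ in the variables other than those of $\Omega_i$ commutes with the trace on $\Phi_i$, on $W^{d+2/r,r}$, since it does so on smooth forms.
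The obstruction to regularity is a compatibility condition of the classical kind (cf.\ \cite[$\S$1.5.2]{gr}).

\begin{lem}\label{lem-corner} Let $v\in W^{2/r,r}_*(\Omega)$ have trace $0$ on $\Phi_2$, and let its trace on $\Phi_1$ be the restriction of a form $\phi$ smooth on $\overline{\Omega}$. Then $\phi(c)=0$.
\end{lem}
\begin{proof}
Take coordinates $(x,y,\xi)$ near $c$ with $x=-\rho_1$ and $y=-\rho_2$. Suppose that $\phi(c)\neq0$. Integrating a component of $v$ against a suitable test function of $\xi$, we get a function
$w\in W^{2/r,r}$ on a square $\Sigma=(0,\epsilon)^2$. Its trace vanishes on the side $y=0$, and tends to a nonzero limit at the origin along the side $x=0$.
For $1/r<\alpha<1+1/r$, the trace maps $W^{\alpha,r}$ of a bounded Lipschitz domain into the Besov space $B^{\alpha-1/r}_{r,r}$ of its boundary (see \cite[Theorem~3.1]{jk}). With $\alpha=2/r$, this gives
\[ \int_{\bdry\Sigma}\int_{\bdry\Sigma}\frac{\abs{w(a)-w(b)}^r}{\abs{a-b}^2}\,da\,db<\infty.\]
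But a jump at the origin makes this integral diverge.
\end{proof}

\begin{prop}\label{prop-at} For each $(p,q)$ there is a $(p,q)$-form $f$, smooth on $\overline{\Omega}$, with the following property. If $u,u'\in\dm(\Box_{p,q})$ and $\Box u=f+u'$, and if
$u'\in W^{s,r}$ for all $s<s_q(r)$, then $u\notin W^{s_q(r),r}$.
\end{prop}
\begin{proof}
Choose a block in which exactly $\min(q,2)$ of the degrees $q_1,q_2$ are positive. Then
\[ s_q(r)=2+m(q_1)+m(q_2)+2/r.\]
Let $B_1,B_2$ be the operators $B$ of the first two factors. Take $f=f_1\tensor\dots\tensor f_N$ in this block with $B_1B_2f(c)\neq0$. This is possible with
$f_i=\rho_iw_i$ if $q_i=0$, and $f_i=\dbar\rho_i\wedge w_i$ if $q_i\geq1$, for suitable $w_1,w_2$.

Suppose that $u\in W^{s_q(r),r}$. After projecting, we may assume that $u$ and $u'$ lie in the chosen block. The $\Box^k$ are nonnegative and commute, so $\dm(\Box)$ is the intersection of their domains.
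For $i=1,2$, almost every slice of $u$ in the variables of $\Omega_i$ therefore lies in $\dm(\Box^i)\cap W^{2,r}$, and the same is true of $u'$. Hence $B_iu=B_iu'=0$ on $\Phi_i$.

Consider $v=B_1B_2\Box^1u\in W^{2/r,r}$. Differential operators on different tensor factors commute, so
\[ v=B_1\Box^1(B_2u)=B_1B_2f+B_2(B_1u')-\sum_{k\geq2}B_2\Box^k(B_1u).\]
The first expression shows that $v=0$ on $\Phi_2$, and the second that $v=B_1B_2f$ on $\Phi_1$. This contradicts Lemma~\ref{lem-corner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
Take $r=2$. If at most one factor has a boundary, then $\Omega$ is itself smoothly bounded, and Proposition~\ref{prop-res} gives $s_*=\infty$. Otherwise, Proposition~\ref{prop-below} shows that
$\sigma^s_{p,q}(\Omega)\neq\cx$ for $s<s_q(2)=5-\min(q,2)$. Let $z\notin\sigma_{p,q}(\Omega)$, and let $u=(\Box-z)^{-1}f$ with $f$ as in Proposition~\ref{prop-at}.
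If $u$ were in $W^{s_q(2)}$, that proposition with $u'=zu$ would give a contradiction. As $f$ is smooth, Lemma~\ref{lem-spec} shows that $\sigma^s_{p,q}(\Omega)=\cx$ for every $s\geq s_q(2)$.
\end{proof}

\section{Countable spectra and worm domains}\label{sec-countable}
\subsection{The $\dbar$-Neumann operator}
The next lemma belongs to the spectral theory of interpolated operators, and we claim no novelty for it; see \cite{sta,ra1}.

\begin{lem}\label{lem-count} Let $S$ be a bounded selfadjoint operator on $L^2_{p,q}(\Omega)$ with countable spectrum, which is also bounded on $W^{s_1,r_1}$.
Let $W^{s,r}=[L^2,W^{s_1,r_1}]_\eta$ with $0<\eta<1$. Then $\psi(S)$ is bounded on $W^{s,r}$ for each $\psi$ holomorphic near $\spc(S)$.
\end{lem}
\begin{proof}
The countable compact set $K=\spc(S)$ has logarithmic capacity zero. So there are monic polynomials $\pi_n$ of degree $n$, with zeros in $K$, such that $\max_K\abs{\pi_n}^{1/n}\to0$
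(the Fekete polynomials, \cite[$\S$5.5]{ra2}). The norm of $\pi_n(S)$ on $W^{s_1,r_1}$ is at most $C^n$. By interpolation, $\norm{\pi_n(S)}^{1/n}\to0$ on $W^{s,r}$ as well as on $L^2$.
If $w\notin K$, then $\abs{\pi_n(w)}\geq\operatorname{dist}(w,K)^n$. The polynomials
\[ \kappa_n(x)=\frac{1-\pi_n(x)/\pi_n(w)}{w-x}\]
therefore satisfy $(w-S)\kappa_n(S)\to I$ in both operator norms. Thus $w-S$ is invertible on $W^{s,r}$, and its inverse $\lim\kappa_n(S)$ agrees with the $L^2$ inverse.
The lemma now follows from Cauchy's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-neu}]
Number the factors as in $\S$\ref{sec-corner}. By \eqref{eq-known}, the set $\sigma_{p,q}(\Omega)$ is countable. By the closed range property it does not accumulate at $0$.
Let $\har$ be the orthogonal projection onto $\ker(\Box)$.

(a) Let $s<s_q(r)$. Prolonging slightly the segment from $(0,1/2)$ to $(s,1/r)$, we can write $W^{s,r}=[L^2,W^{s_1,r_1}]_\eta$ with $r_1$ admissible and $s_1<s_q(r_1)$.
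By Proposition~\ref{prop-below}, Lemma~\ref{lem-count} applies to $S=(\Box_{p,q}+\lambda)^{-1}$ for large $\lambda$. Each of $(\Box-z)^{-1}$, $\har$ and $\neu$ is a holomorphic function of $S$.
For example, $\neu=\psi(S)$, where $\psi=0$ near $1/\lambda$ and $\psi(x)=x/(1-\lambda x)$ near the rest of $\spc(S)$. So all three are bounded on $W^{s,r}_{p,q}$.

Conversely, let $f$ be as in Proposition~\ref{prop-at}. Taking $u=\neu f$ and $u'=-\har f$ there, we see that $\neu f\notin W^{s_q(r),r}$. The same holds for $(\Box-z)^{-1}f$, as in the proof of Theorem~\ref{thm-crit}.

(b) Since $(\Box+\lambda)\neu=I-\har+\lambda\neu$, we have
\[ D\neu=D(\Box+\lambda)^{-1}(I-\har+\lambda\neu).\]
For $s<1+2/r$ this is bounded on $W^{s,r}$, by Proposition~\ref{prop-below} and the proof of (a). Separating bidegrees gives the bounds for $\dbar^*\neu$ and $\dbar\neu$.

Now let $q\geq2$. On $\Omega$, let $\iota_i$ be the pointwise adjoint of $\dbar\rho_i\wedge\cdot$, and write $\dbar=\sum_k\dbar_k$, where $\dbar_k$ differentiates in the variables of $\Omega_k$. Those of these operators which have
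different indices anticommute. Choose a smooth $(p,q-2)$-form $\beta$ with $\dbar\rho_1\wedge\dbar\rho_2\wedge\beta\neq0$ at $c$, and let $f=\dbar(\rho_1\,\dbar\rho_2\wedge\beta)$. At the point $c$ we have
$\langle\iota_2\iota_1f,\beta\rangle=\abs{f}^2\neq0$.

Suppose that the canonical solution $u=\dbar^*\neu f$ of $\dbar u=f$ lies in $W^{1+2/r,r}$. Since $u\in\dm(\dbar^*)$, Green's formula gives $\iota_iu=0$ on $\Phi_i$. The form
$v=\iota_2\iota_1\dbar_1u\in W^{2/r,r}$ can be written as
\[ v=\iota_1\dbar_1(\iota_2u)=\iota_2\iota_1f+\sum_{k\geq2}\iota_2\dbar_k(\iota_1u).\]
So $v=0$ on $\Phi_2$ and $v=\iota_2\iota_1f$ on $\Phi_1$, contradicting Lemma~\ref{lem-corner}.
\end{proof}

\subsection{Example: Worm domains}\label{sec-worm}
We end by showing that $\sigma^s$ can depend on $s$, and that the Sobolev spectra of the factors do not simply add. Write $\sigma^s=\bigcup_{p,q}\sigma^s_{p,q}$.
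By theorems of Barrett \cite{ba} and of Boas and Straube \cite{bs}, there is a smoothly bounded pseudoconvex worm domain $Y\subset\cx^2$ on which $\neu$ is not bounded on $W^1_{0,1}$. Let
\[ a=\inf\{\operatorname{Re}z\mid z\in\sigma^2(Y)\}.\]
Proposition~\ref{prop-res} shows that $a>-\infty$. We claim that $a<0$. If not, $S=(\Box_{0,1}+I)^{-1}$ is bounded on $W^2$ with spectral radius at most $1$. Its norm on $L^2$ is less than $1$, since
$\Box_{0,1}$ has a positive lower bound on a bounded pseudoconvex domain. By interpolation its spectral radius on $W^1$ is less than $1$. Then $\neu=\sum_{k\geq1}S^k$ is bounded on $W^1_{0,1}$, a contradiction.

By Theorems~\ref{thm-main} and \ref{thm-crit},
\[ \sigma^2(Y\times Y)=\sigma^2(Y)+\sigma^0(Y),\]
and this set lies in the half plane $\operatorname{Re}z\geq a$. The real parts of the points of $\sigma^2(Y)+\sigma^2(Y)$ have infimum $2a<a$, so that Minkowski sum is strictly larger.

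\end{document}
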